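\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Berk}{\mathbf{P}^1_K}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vv}{\vec{v}}
\newcommand{\ww}{\vec{w}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\title{Components of the Fixed Locus of the Iterates \\ of a Self-Map of the Berkovich Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
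\maketitle

\begin{abstract}
Let $f$ be a rational function of degree $d\ge2$ over a complete algebraically closed nonarchimedean field of residue characteristic $p$. When $p=0$ or $p>d$, Faber and Patra showed that each component of the Berkovich fixed locus of $f$ contains a classical point, so that there are at most $d+1$ components. We show that the first assertion extends to all iterates of all such $f$ precisely when $p=0$ or $p>2d-2$. Under their original hypothesis, we find the exact maximum number of components for the $n$-th iterate: it is $d^n+1$, $d^n+n$ or $d^n+n+1$, according to the values of $d$, $p$ and $n$. In every residue characteristic, we also classify the numerical data of fixed loci, which gives the sharp bound for the number of indifferent components.
\end{abstract}

\tableofcontents

\section{Introduction}

A rational function of degree $d\ge2$ on the Riemann sphere has about $d^n$ points of period $n$, but only $2d-2$ critical points. It has been understood since Fatou that the second number limits how many cycles can behave in an exceptional way \cite{Milnor}. Over a nonarchimedean field, many results need the residue characteristic $p$ to be zero or large compared with the degree. This is awkward for periodic points, since a theorem on fixed points that requires $p>\deg f$ says nothing about the iterate $f^n$ once $d^n\ge p$.

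The structure theory of Faber and Patra \cite{FP1,FP2} for the fixed locus on the Berkovich line has this feature. In this article we use the critical points of $f$ to control the fixed loci of all of its iterates, and we construct examples to show that the resulting statements are optimal.

\subsection{Results}

Throughout, $K$ is an algebraically closed field, complete for a nontrivial nonarchimedean absolute value, with residue field $\tilde K$ of characteristic $p\ge0$. For $f\in K(z)$ of degree $d\ge2$, let $\Fix(f)$ be the set of points of the Berkovich line $\Berk$ fixed by $f$. Following \cite{FP1}, a connected component of $\Fix(f)$ is \textbf{classical} if it is a single type~I point, \textbf{indifferent} if all of its points are indifferent, and \textbf{hyperbolic} if it has no type~I point.

Faber and Patra proved that if $p=0$ or $p>d$, then $\Fix(f)$ has no hyperbolic component, and so has at most $d+1$ components \cite[Thm.~B]{FP1}. For $0<p\le d$ they obtained the sharp bound $d+\lfloor d/p\rfloor+1$ \cite[Thm.~D]{FP2}. Maps with potential good reduction had been treated earlier by Patra \cite{Patra}. For fixed $p>0$ and large $n$, the general bound allows $\Fix(f^n)$ to have $\lfloor d^n/p\rfloor$ hyperbolic components. Our first result shows that, when $p>d$, the true number is $0$ or $n$.

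\begin{theoremA}
Let $d\ge2$ and $n\ge1$, and assume that $p=0$ or $p>d$. For each $f\in K(z)$ of degree $d$, one of the following holds.
\begin{enumerate}
\item Every component of $\Fix(f^n)$ contains a classical fixed point of $f^n$.
\item We have $n\ge2$ and $d<p\le 2d-3$, and $\Fix(f^n)$ has exactly $n$ hyperbolic components, which $f$ permutes cyclically.
\end{enumerate}
Whenever $n\ge2$ and $d<p\le2d-3$, the second case occurs for some $f\in K(z)$ of degree $d$.
\end{theoremA}

\begin{corollary}
Fix $d\ge2$ and $n\ge2$. In order that every component of $\Fix(f^n)$ contain a classical point for every $f\in K(z)$ of degree $d$, it is necessary and sufficient that $p=0$ or $p>2d-2$.
\end{corollary}

\begin{proof}
A prime $p>d$ is odd, so Theorem~A covers all cases but $0<p\le d$. In that case take a polynomial $f$ of degree $d$ with reduction $z^p$. Every direction at the Gauss point is critical for $f^n$, so this point is a component of $\Fix(f^n)$.
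\end{proof}

Next we give the optimal form of the bound in \cite[Thm.~B]{FP1} for every iterate, over the whole range of that theorem.

\begin{theoremB}
Let $d\ge2$ and $n\ge1$, and assume that $p=0$ or $p>d$. As $f$ ranges over the rational functions of degree $d$ in $K(z)$, the maximum number of components of $\Fix(f^n)$ is
\[
\begin{cases}
d^n+n+1 & \text{if } d<p\le 2d-5 \text{ and } n\ge2,\\
d^n+n & \text{if } d<p=2d-3 \text{ and } n\ge3,\\
d^n+1 & \text{in all other cases.}
\end{cases}
\]
\end{theoremB}

We do not determine this maximum when $0<p\le d$ and $n\ge2$. For $n=1$, however, we can describe all numerical possibilities with no hypothesis on $p$.

\begin{definition}
Let $X$ be a component of $\Fix(f)$. Write $m(X)$ for the number of classical fixed points in $X$, counted with multiplicity. The \textbf{mass} $\mu(X)$ is $0$ for an attracting classical point and $1$ for a repelling classical point. For a non-classical component it is
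\[
\mu(X)=1+\sum_{x\in X\text{ of type II}}\big(\deg_f(x)-1\big).
\]
The pair $(m(X),\mu(X))$ is the \textbf{signature} of $X$. A pair of integers $(m,\mu)$ is \textbf{admissible} if it is one of $(1,0)$, $(1,1)$, $(2,1)$, or if $\mu\ge2$ and one of the following holds:
\begin{itemize}
\item $m=0$, and $\mu=0$ in $\tilde K$;
\item $m=1$, and $\mu(\mu-1)\ne0$ in $\tilde K$;
\item $2\le m\le\mu+1$.
\end{itemize}
\end{definition}

The counting formula \cite[Thm.~A]{FP1} expresses $m(X)$ in terms of $\mu(X)$ and the number of critically fixed directions on $X$. The next theorem supplies the remaining constraints on these numbers and shows that there are no others.

\begin{theoremC}
Let $d\ge2$, and let $p$ be arbitrary. A finite list $(m_i,\mu_i)_{1\le i\le s}$ is the list of signatures of the components of $\Fix(f)$ for some $f\in K(z)$ of degree $d$ if and only if each pair is admissible and
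\[
\sum_i m_i=d+1,\qquad \sum_i\mu_i=d.
\]
\end{theoremC}

For polynomials, the identity $\sum\mu_i=d$ is a mass formula of Rivera-Letelier \cite[\S4]{FP2}, from which we take our terminology. The mass of a hyperbolic component is a positive multiple of $p$, so Theorem~C recovers the two bounds of Faber and Patra quoted above. It also settles a question raised in \cite[\S1.1]{FP1}, namely whether the bound $(d+1)/2$ for the number of indifferent components is sharp.

\begin{corollary}\label{cor:indifferent}
In degree $d\ge2$, the maximum number of indifferent components of $\Fix(f)$ is $(d+1)/2$ if $p>0$ and $d\equiv1\pmod{2p}$. Otherwise it is $\lfloor d/2\rfloor$.
\end{corollary}

The idea behind Theorem~A is that a hyperbolic component has at least $p+1$ critically fixed directions, and nearly every cycle of such directions captures its own critical value of $f$. This is modeled on Fatou's argument for attracting cycles. The closest nonarchimedean precedents we know are the bounds of $2d-2$ for attracting cycles, due to Benedetto, Ingram, Jones and Levy \cite{BIJL}, and for rescaling limits that are not postcritically finite, due to Kiwi \cite{KiwiRescaling}.

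Section~\ref{sec:prelim} collects background. Theorem~C is proved in Section~\ref{sec:mass}, since the examples for Theorem~B rely on the mass formula. Sections~\ref{sec:iterates} and~\ref{sec:borderline} contain the upper bounds for iterates. In Section~\ref{sec:examples} we build the examples and complete the proofs of Theorems~A and~B.

\subsection{Notation}

Let $\cO$ be the valuation ring of $K$ and $\mm$ its maximal ideal. A tilde denotes reduction. Our reference for $\Berk$ is \cite{BR}, particularly Chapter~9. We write $|\cdot|_x$ for the seminorm at $x$, and $\zeta_{a,r}$ for the point attached to the disk of center $a$ and radius $r$, with $\diam\zeta_{a,r}=r$. Disks and annuli are Berkovich disks and annuli with type~II boundary points.

The local degree of $f$ at $x$ is $\deg_f(x)$, and $T_xf$ is the induced map on directions. The open disk belonging to a direction $\vv$ is $B(\vv)$. A direction at a type~II point is \textbf{critical} if its multiplicity under $T_xf$ exceeds $1$. A type~II fixed point is \textbf{repelling} if $\deg_f(x)>1$, and \textbf{id-indifferent} if $T_xf$ is the identity. Critical points of $f$ are classical, and are counted with multiplicity.

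\section{Preliminaries}\label{sec:prelim}

We first recall what we need from \cite{FP1}, and then record some standard facts on approximation and ramification.

\subsection{Components of the fixed locus}

An \textbf{exit} of a component $X$ of $\Fix(f)$ is a critically fixed direction at a type~II point of $X$. If $X$ is non-classical, let $N(X)$ be the number of its exits. Put $N(X)=0$ for an attracting classical point and $N(X)=1$ for a repelling one.

\begin{proposition}[Faber--Patra]\label{prop:FP}
Let $f\in K(z)$ have degree at least $2$, with $p$ arbitrary.
\begin{enumerate}
\item[(a)] $\Fix(f)$ has finitely many components. Each is closed and meets the connected hull of the classical fixed points. The classical components are the attracting and repelling classical fixed points, and every other component contains a type~II point.
\item[(b)] A direction at a type~II point of a component $X$ meets $X$ if and only if it is fixed and not critical.
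\item[(c)] Each component has finite mass and satisfies $m(X)+N(X)=\mu(X)+1$.
\item[(d)] A hyperbolic component $X$ is the connected hull of its finitely many repelling points. Its tangent maps have only simple fixed points, and $\mu(X)=0$ in $\tilde K$.
\end{enumerate}
\end{proposition}

In \cite{FP1}, see \S2.2 and Corollary~7.3 for (a), Lemma~3.2 and \S6 for (b), Theorem~A for (c), and Propositions~7.1 and~7.4 together with Lemma~3.2 for (d).

Let $X$ be non-classical. By (a), it extends in the unique direction from each of its points of type~I or~IV. It also extends in both directions from a type~III point $\zeta_{a,r}\in X$: since $r\notin|K^\times|$, the dominant term of $f(z)-a$ there must be $c(z-a)$ with $|c|=1$. Thus each component of $\Berk\smallsetminus X$ is a direction at a type~II point of $X$. By (b), that point is not id-indifferent, and the direction is either an exit or not fixed. Note also that the type~II points of $X$ are dense in $X$.

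\subsection{Approximation and ramification}

We will use the following observation repeatedly. If $x$ is of type~II or~III, then
\begin{equation}\label{eq:approx}
|f-g|_x<\diam g(x)\quad\Longrightarrow\quad f(x)=g(x)\ \text{ and }\ T_xf=T_xg.
\end{equation}
Indeed, the hypothesis gives $|f-g|_x<|g-a|_x$ for every $a\in K$.

\begin{lemma}\label{lem:attract}
Let $\vv$ be an exit for $f$ whose disk contains neither $\infty$ nor a pole of $f$. Then $B(\vv)$ contains exactly one point of $\Fix(f)$, and this point is classical and attracting.
\end{lemma}

\begin{proof}
Identify $B(\vv)$ with $\{|z|<1\}$ by an affine map. There $f=\sum c_iz^i$ with $c_i\in\cO$ and $c_0,c_1\in\mm$. Hensel's lemma gives a fixed point, which we move to $0$. It is attracting, and $|f|_x<|z|_x$ at all other points of the disk.
\end{proof}

The next lemma is a familiar form of the tame Riemann--Hurwitz formula; compare \cite{Faber}.

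\begin{lemma}\label{lem:tame}
Let $f$ have degree $d$, and assume that $p=0$ or $p>d$.
\begin{enumerate}
\item[(a)] Let $V$ be an open disk or annulus. Let $U$ be a component of $f^{-1}(V)$ with $s$ boundary points and degree $\delta$ over $V$. The number of critical points in $U$ is $\delta+s-2$ if $V$ is a disk, and $s-2$ if $V$ is an annulus.
\item[(b)] A direction of multiplicity $k$ at a type~II point contains at least $k-1$ critical points. A type~II point $x$ with $\deg_f(x)>1$ lies in the connected hull of the critical points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take $V=\{|z|<1\}$ or $V=\{r<|z|<1\}$. The complement of $U$ consists of $s$ disjoint closed disks. Choose a source coordinate in which one of them is $\{|z|\le1\}$. On a thin annulus $1<|z|<1+\varepsilon$, the function $f$ has a dominant term $az^j$ with $j\ne0$ and $-d\le j\le d$. As $j$ is a unit, $|f'/f|=1/|z|$ there. So the divisor of $df/f$ has degree $-1$ on each of the $s$ disks, and hence degree $s-2$ on $U$. This degree is the number of critical points in $U$ minus the number of zeros of $f$ in $U$.

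(b) Normalize so that $x$ and $f(x)$ are the Gauss point and the direction is $\vec 0$. Write $f=A/B$ with $A,B\in\cO[z]$ coprime over $K$ and of Gauss norm $1$. Then $A'B-AB'$ reduces to the Wronskian of $\tilde f$ times the square of $\gcd(\tilde A,\tilde B)$. This reduction is nonzero and vanishes to order at least $k-1$ at $0$, which proves the first claim. For the second, a tamely ramified map of degree at least $2$ has at least two distinct critical points, and this applies to $T_xf$.
\end{proof}

When $V$ is a disk we have $\delta\ge s$. Hence $U$ is a disk of degree $1$ if it has no critical point, and $U$ has at least two critical points if it is not a disk.

\section{The mass of a component}\label{sec:mass}

In this section $p$ is arbitrary, and we prove Theorem~C.

The \textbf{index} $\iota(a)$ of a classical fixed point $a$ is the residue at $a$ of $dz/(z-f(z))$, computed in any coordinate with $a\neq\infty$. It equals $1/(1-\lambda)$ when the multiplier $\lambda$ is not $1$, and the indices of all classical fixed points sum to $1$ \cite[\S12]{Milnor}. These facts hold in every characteristic: the form is invariant under affine conjugation and changes by $-dz/z$ under inversion, and the residue theorem applies. For $S\subset\Berk$, let $\iota(S)$ be the sum of the indices of the classical fixed points in $S$.

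The following is a version for indices of Rumely's identification lemmas \cite[\S2]{Rumely}.

\begin{lemma}\label{lem:index}
Let $x$ be a type~II point that is not id-indifferent, and let $\vv$ be a direction at $x$. Then $\iota(B(\vv))\in\cO$, and its reduction is as follows.
\begin{enumerate}
\item[(a)] If $f(x)\ne x$, it is $1$ when $f(x)\in B(\vv)$, and $0$ otherwise.
\item[(b)] If $f(x)=x$, it is $1$ when $\vv$ is an exit, and $0$ when $\vv$ is not fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Make $x$ the Gauss point, in such a way that the direction of $\infty$ differs from $\vv$ and contains neither $f(x)$ nor a classical fixed point. The reduction $\tilde f$ is $T_xf$ in case (b), and is the constant given by the direction of $f(x)$ in case (a). As $\tilde f\ne z$, we can write $1/(z-f)=A/P$ with $A,P\in\cO[z]$ and $P$ monic.

Factor $P=\prod P_c$ according to the residue classes $c$ of its roots. The factors are pairwise comaximal in $\cO[z]$. So $A/P$ is the sum of a polynomial over $\cO$ and of fractions $A_c/P_c$, with $A_c\in\cO[z]$ and $\deg A_c<\deg P_c$. The sum of the residues in the class $c$ is the coefficient of $z^{\deg P_c-1}$ in $A_c$. It therefore reduces to the residue of $dz/(z-\tilde f)$ at $c$, which has the stated values.
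\end{proof}

By the description of $\Berk\smallsetminus X$ following Proposition~\ref{prop:FP}, a non-classical component satisfies
\begin{equation}\label{eq:indexX}
\iota(X)\equiv1-N(X)\pmod\mm.
\end{equation}
The same congruence holds for classical components, since $\iota=1/(1-\lambda)$.

\begin{proposition}[Mass Formula]\label{prop:mass}
If $f$ has degree $d\ge2$, the masses of the components of $\Fix(f)$ sum to $d$.
\end{proposition}

\begin{proof}
We orient the tree used in \cite[\S8]{FP1}. Let $\Gamma$ be the connected hull of the classical fixed points, and let $X_1,\dots,X_s$ be the components of $\Fix(f)$. Collapse each of the nonempty connected sets $X_i\cap\Gamma$ to a point. The result is a finite tree whose vertices are these $s$ points and the $b$ non-fixed branch points of $\Gamma$.

An edge divides the classical fixed points into two sets. By Lemma~\ref{lem:index}(a), applied at a type~II point of the edge, their total indices reduce to $1$ and $0$. Orient the edge toward the first set. The same lemma shows that a non-fixed vertex has exactly one outgoing edge.

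The edges at the vertex $X_i$ correspond to the components of $\Berk\smallsetminus X_i$ that contain a classical fixed point. Exactly $N(X_i)$ of them are outgoing. This follows from Lemma~\ref{lem:index}(b) if $X_i$ is non-classical, and from \eqref{eq:indexX} if it is classical. The tree has $s+b-1$ edges, so $\sum N(X_i)=s-1$. Now sum Proposition~\ref{prop:FP}(c) over $i$ and use $\sum m(X_i)=d+1$.
\end{proof}

Let $c(f)$ be the number of components of $\Fix(f)$, and $a(f)$ the number of attracting classical fixed points. We obtain two exact formulas:
\begin{align}
c(f)&=d+1+\sum_X\big(1-m(X)\big),\label{eq:count1}\\
c(f)&=d+a(f)-\sum_{x\in\Fix(f)\text{ of type II}}\big(\deg_f(x)-1\big).\label{eq:count2}
\end{align}
The first restates $\sum m(X)=d+1$, and the second restates the Mass Formula.

\begin{proof}[Proof of Theorem~C]
For necessity, only admissibility remains. Let $X$ be non-classical. If $\mu(X)=1$, then $X$ has no exit, so its signature is $(2,1)$. In general $m(X)\le\mu(X)+1$, and Proposition~\ref{prop:FP}(d) handles $m(X)=0$. If $m(X)=1$, the classical point of $X$ has multiplier $\lambda\ne1$ with $|\lambda|=1$. Neither $\iota(X)=1/(1-\lambda)$ nor $\iota(X)-1=\lambda/(1-\lambda)$ lies in $\mm$. Since $N(X)=\mu(X)$, the congruence \eqref{eq:indexX} gives $\mu(X)\ne0,1$ in $\tilde K$.

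For sufficiency, we use the classical description of a map by its fixed points and indices. Let $A$ be a set of $k+1$ elements of a field, carrying nonzero weights $\iota_a$ with sum $1$. Then
\begin{equation}\label{eq:newton}
\frac1{z-f(z)}=\sum_{a\in A}\frac{\iota_a}{z-a}
\end{equation}
defines a rational function $f$ of degree $k$, whose fixed points are the points of $A$, with indices $\iota_a$. Indeed, the right side is $Q/P$ with $P,Q$ monic and coprime, of degrees $k+1$ and $k$, and $f=(zQ-P)/Q$.

Given the list, put $N_i=\mu_i+1-m_i\ge0$, so that $\sum N_i=s-1$. Order the list so that $N_1\ge N_2\ge\cdots$. Then $N_1+\dots+N_j\ge j$ for $j<s$. Choose a type~II point $x_1$ and $m_1+N_1$ distinct directions at $x_1$ not containing $\infty$. Mark a point of $K$ in each of $m_1$ of them, and call the other $N_1$ vacant. For $i=2,\dots,s$, fill one vacant disk by choosing a type~II point $x_i$ in it, and repeat the construction at $x_i$ with $m_i$ and $N_i$. A vacant disk is available at each step, and none remains at the end.

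Give the $m_i$ points marked at step $i$ weights $\theta_a\in\tilde K$ with sum $1-N_i=m_i-\mu_i$. For the pairs $(1,0)$ and $(1,1)$, the weight is $1$ and $0$ respectively. For every other pair, choose all weights outside $\{0,1\}$. This is possible by admissibility if $m_i\le1$, and because $\tilde K$ is infinite if $m_i\ge2$. By descending induction on $i$, the closed disk in the affine line with boundary $x_i$ has total weight $1$. Lift the weights to nonzero elements $\iota_a\in\cO$ with sum $1$, and define $f$ by \eqref{eq:newton}. It has degree $d$, and the pairs $(1,0)$ and $(1,1)$ give attracting and repelling fixed points.

Let $x$ be of type~II. Choose a coordinate in which $x$ is the Gauss point and all marked points lie in $\cO$. By invariance of the indices, \eqref{eq:newton} holds in this coordinate, and we may reduce it. If exactly $k+1$ directions at $x$ have nonzero total weight, then $\tilde f$ has degree $k$. So $x$ is fixed if and only if $k\ge1$, and then $\deg_f(x)=k$.

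For each pair other than $(1,0)$ and $(1,1)$, let $S_i$ be the connected hull of $x_i$ and its $m_i$ marked points. We have $k=m_i+N_i-1=\mu_i$ at $x_i$, and $k=1$ at the other type~II points of $S_i$. At every remaining type~II point $k=0$, since the arcs linking the points $x_i$ split the total weight as $1+0$. The sets $S_i$ are closed and disjoint, so they are exactly the non-classical components of $\Fix(f)$. They have the required signatures.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indifferent}]
The indifferent components are those of signature $(2,1)$. Suppose that $d$ is odd. There are $(d+1)/2$ of them exactly when all other components are hyperbolic, necessarily of total mass $(d-1)/2$. By Theorem~C, this can happen if and only if $p>0$ and $p$ divides $(d-1)/2$. The value $(d-1)/2$ is always attained, with one further component of signature $(2,(d+1)/2)$.

If $d$ is even, there are at most $d/2$. When $p=0$, complete $d/2$ copies of $(2,1)$ by the pair $(1,d/2)$. When $p>0$, write $d/2=hp+r$ with $0\le r<p$, and complete them by $(1,r)$ and $h$ copies of $(0,p)$.
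\end{proof}

\section{Hyperbolic components of iterates}\label{sec:iterates}

In this section $f$ has degree $d\ge2$, and $p=0$ or $p>d$. We prove the dichotomy in Theorem~A by assigning critical values to cycles of exits.

A \textbf{critical cycle} is a periodic cycle of directions at type~II points, under the tangent maps of $f$, that contains a critical direction. Let $Z$ be a closed set with $f(Z)\subset Z$. A direction $\vv$ at a type~II point of $Z$ is \textbf{$Z$-free} if $B(\vv)\cap Z=\varnothing$. Its disk is then a component of $\Berk\smallsetminus Z$, so distinct $Z$-free directions have disjoint disks.

\begin{lemma}[Capture Lemma]\label{lem:capture}
If a critical cycle contains a $Z$-free direction, then it contains a $Z$-free direction whose disk contains a critical value of $f$.
\end{lemma}

\begin{proof}
Suppose not. Let $\ww$ be a $Z$-free direction in the cycle, and let $\vv$ be its predecessor, based at $x\in Z$. An initial open arc from $x$ into $B(\vv)$ maps into $B(\ww)$. So some component $U\subset B(\vv)$ of $f^{-1}(B(\ww))$ has $x$ in its boundary. It contains no critical point, so by Lemma~\ref{lem:tame} it is a disk mapped with degree $1$. Thus $U=B(\vv)$, and $\vv$ is not critical. As $f(Z)\subset Z$, the direction $\vv$ is also $Z$-free. Continuing backward around the cycle, we find that none of its directions is critical, a contradiction.
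\end{proof}

\begin{lemma}\label{lem:tree}
Let $X_1,\dots,X_k$ be disjoint nonempty closed connected subsets of $\Berk$. There are at most $2k-2$ pairs $(i,B)$ in which $B$ is a component of $\Berk\smallsetminus X_i$ that meets some $X_j$.
\end{lemma}

\begin{proof}
There are $k-1$ pairs with $X_1\subset B$. For any other pair, choose $X_j\subset B$ so that the arc joining $X_j$ to $X_i$ meets none of the other sets. Then $j\ne1$, and $X_i$ is the first set encountered on the way from $X_j$ to $X_1$. Hence $j$ determines the pair.
\end{proof}

The map $f$ restricts to a homeomorphism of $\Fix(f^n)$, with inverse $f^{n-1}$, and it preserves the types of points. So it permutes the hyperbolic components. By the chain rule it also permutes the exits of the components of $\Fix(f^n)$, and every cycle of exits is a critical cycle.

\begin{lemma}\label{lem:exits}
Let $Z$ be the union of $s\ge1$ cycles of hyperbolic components of $\Fix(f^n)$, all of the same exact period $q$. Their exits form at most $2d+2s-3$ cycles, and at most $2s-1$ of these contain no $Z$-free direction.
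\end{lemma}

\begin{proof}
An exit does not meet its own component. By Lemma~\ref{lem:tree}, at most $2sq-2$ exits fail to be $Z$-free. A cycle of exits has length at least $q$, which gives the second claim. By the Capture Lemma, the other cycles yield disjoint disks that each contain a critical value. There are at most $2d-2$ such disks.
\end{proof}

\begin{lemma}\label{lem:period}
Every hyperbolic component of $\Fix(f^n)$ has exact period $n$ under $f$.
\end{lemma}

\begin{proof}
Let $X$ be hyperbolic, so that $p>0$ by Proposition~\ref{prop:FP}(d). Suppose that $X$ has period $q=n/r$ with $r\ge2$, and put $g=f^q$. As $X$ is a finite tree, $g$ has a fixed point in $X$. The component $Y$ of $\Fix(g)$ through this point lies in $X$, and so is hyperbolic. Hence $\mu(Y)\ge p$, and $Y$ has $\mu(Y)+1$ exits for $g$.

To each exit $\ww$ of $X$, assign the component $\pi(\ww)$ of $\Berk\smallsetminus Y$ containing $B(\ww)$, viewed as a direction at a point of $Y$. Since $g$ is a homeomorphism of $X$ fixing $Y$ pointwise, $\pi$ commutes with the action of $g$ on directions.

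The image of $\pi$ contains every direction $\vv$ at a type~II point of $Y$ that misses $Y$ and is fixed by $g^r$. This is clear if $\vv$ is an exit of $X$. Otherwise $B(\vv)$ meets $X$, and so contains a leaf of $X$. That leaf is repelling, so it has at least three distinct fixed directions for $g^r$. Only one of them meets $X$, and the others are exits mapping to $\vv$ under $\pi$.

We count $g$-orbits of these directions $\vv$. Each exit of $Y$ is an orbit by itself. At a point $x\in Y$ with $\delta=\deg_g(x)\ge2$, the maps $T_xg^r$ and $T_xg$ have $\delta^r+1$ and $\delta+1$ distinct fixed points, by Proposition~\ref{prop:FP}(d). Directions fixed by the first map but not the second miss $Y$, and the number of orbits they form is at least
\[
\frac{\delta^r-\delta}{r}=(\delta-1)\,\frac{\delta+\dots+\delta^{r-1}}{r}\ge\delta-1.
\]
So the exits of $X$ form at least $(\mu(Y)+1)+(\mu(Y)-1)\ge2p$ orbits under $g$. These lie in distinct cycles under $f$. But Lemma~\ref{lem:exits} with $s=1$ allows at most $2d-1<2p$ cycles.
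\end{proof}

\begin{proposition}\label{prop:dichotomy}
Suppose that $\Fix(f^n)$ has a hyperbolic component. Then $n\ge2$ and $d<p\le2d-3$. There are exactly $n$ hyperbolic components, they form one cycle, and each has mass $p$.
\end{proposition}

\begin{proof}
We have $p>0$, hence $p>d$. By Lemma~\ref{lem:period}, the hyperbolic components form some number $s$ of cycles of period $n$. The cycle of $X$ carries $\mu(X)+1\ge p+1$ cycles of exits. Lemma~\ref{lem:exits} gives $s(p+1)\le2d+2s-3$, that is,
\[
s(p-1)\le2d-3.
\]
Since $p-1\ge d$, we get $s=1$. Since $p$ is odd, we get $p\le2d-3$. Now $\mu(X)+1\le2d-1<2p$ forces $\mu(X)=p$. Finally, $n=1$ would contradict the Mass Formula.
\end{proof}

\section{The borderline characteristic}\label{sec:borderline}

Proposition~\ref{prop:dichotomy} and \eqref{eq:count1} give $c(f^n)\le d^n+n+1$. When $p=2d-3$, a cycle of hyperbolic components uses so many critical points that some other component must contain several classical fixed points, counted with multiplicity.

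\begin{proposition}\label{prop:borderline}
Let $f$ have degree $d$, where $d<p=2d-3$. Then $c(f^n)\le d^n+n$ for $n\ge3$, and $c(f^2)\le d^2+1$.
\end{proposition}

\begin{proof}
We may assume that $\Fix(f^n)$ has a cycle $X_0,\dots,X_{n-1}$ of hyperbolic components. By \eqref{eq:count1}, it suffices to find a component $C$ with $m(C)\ge2$ if $n\ge3$, and with $m(C)\ge3$ if $n=2$.

Let $Z=\bigcup X_j$, let $T$ be its connected hull, and let $\Omega$ be the union of the disks of all $Z$-free directions. A connected set that meets $T$ and misses $Z$ is disjoint from $\Omega$. There are $p+1=2d-2$ cycles of exits on $Z$, and at most one of them has no $Z$-free direction. The Capture Lemma gives the following.
\begin{quote}
$(\dagger)$ At most one critical point, counted with multiplicity, has its image outside $\Omega$. If there is one, then some cycle of exits on $Z$ has no $Z$-free direction.
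\end{quote}

\emph{The case $n\ge3$.} The composition of $f$ with the retraction onto $T$ has a fixed point $y\in T$, and $y\notin Z$. Suppose that $f(y)\ne y$. Then $f(y)$ lies in a direction $B$ at $y$ disjoint from $T$. The point $y$ has at least three directions, so it is of type~II, and $B\cap\Omega=\varnothing$. The component $U$ of $f^{-1}(B)$ containing $y$ misses $Z$. It cannot be a disk, for then its complement would be connected and would contain $T$. So $U$ contains two critical points, contrary to $(\dagger)$. Thus $f(y)=y$.

Let $Y\subset C$ be the components of $\Fix(f)$ and $\Fix(f^n)$ containing $y$. If $Y$ is indifferent, then $m(C)\ge m(Y)=2$. Otherwise $Y$ has a repelling type~II point, so $\mu(C)\ge2^n$. We have $f(C)=C$ and $C\cap Z=\varnothing$. At most $n$ exits of $C$ meet $Z$. The others are $(Z\cup C)$-free, and their disks miss $\Omega$. By the Capture Lemma for $Z\cup C$ and by $(\dagger)$, they all belong to one cycle, which has length at most $n$. Hence $N(C)\le2n$, and $m(C)\ge2^n+1-2n\ge3$.

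\emph{The case $n=2$.} Let $J$ be the open arc joining $X_0$ to $X_1$. The component $W$ of $\Berk\smallsetminus Z$ containing $J$ is an annulus, which we take to be $\{r<|z|<1\}$. As $f$ exchanges $X_0$ and $X_1$, we have $f(J)\supset J$, so some component of $f^{-1}(W)$ meets $J$. Any such component misses $Z$, and hence lies in $W$. By $(\dagger)$ and Lemma~\ref{lem:tame}, the components of $f^{-1}(W)$ are annuli, with at most one exception. An exceptional component has three boundary points and contains a critical point.

Suppose first that no annular component meets $J$. Then the exceptional component $U$ exists, and it is the only one meeting $J$. By $(\dagger)$, the two directions pointing into $J$ from its endpoints form a cycle of exits. So $U$ contains the points of $J$ near both ends, and thus all of $J$. It follows that $U$ is $W$ with one closed disk removed. The function
\[
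\log\rho\longmapsto\log|f|_{\zeta_{0,\rho}}\qquad(r\le\rho\le1)
\]
is then piecewise affine with at most one break, and it exchanges the endpoints $\log r$ and $0$. Its slopes at the two ends are minus the multiplicities of the two exits. Both are at most $-1$ and one is at most $-2$, which is impossible.

So some annular component $U$ meets $J$. It separates $X_0$ from $X_1$, and therefore has the form $\{r'<|z|<r''\}$. On $U$ the function $f$ has a dominant term $az^j$, and it maps $J\cap U$ affinely onto $J$. If $j=\pm1$, then $J\subset U$ and $f^2$ fixes $J$ pointwise, contradicting $X_0\ne X_1$. Thus $j^2\ge4$, and the affine map has a type~II fixed point $y$ in the closure of $J\cap U$. This point is not in $Z$, so $y=f(y)\in J$, and hence $y\in U$.

Rescale so that $y$ is the Gauss point. Then $\tilde f=\tilde az^j$ with $p\nmid j$, and $f$ maps $\{|z|=1\}$ to itself, injectively on each residue disk. Let $C$ be the component of $\Fix(f^2)$ containing $y$. The directions of $0$ and $\infty$ at $y$ are exits, so $C\subset\{|z|=1\}$, and $y$ is its only repelling point. We conclude that $\mu(C)=j^2$ and $N(C)=2$, so $m(C)=j^2-1\ge3$.
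\end{proof}

\section{Extremal examples}\label{sec:examples}

We begin with two explicit maps. We then show how to insert a hyperbolic segment into a cycle of disks, and apply this to two families.

\subsection{Two explicit maps}

\begin{example}\label{ex:cantor}
Let $R\in\cO[z]$ be monic of degree $d$, with $d$ distinct roots modulo $\mm$. Put $f=R/t$, where $0<|t|<1$. Every finite periodic point lies in the residue disk of a root of $R$, where $|f'|=|t|^{-1}$. So $f^n$ has $d^n$ repelling classical fixed points and the attracting point $\infty$, and $c(f^n)\ge d^n+1$.
\end{example}

\begin{example}\label{ex:two}
Suppose that $d<p=2d-3$, and put $k=d-1=(p+1)/2\ge3$. For $0<|t|<1$, the function
\[
f(z)=\frac{z\,(1+t^kz^k)}{z^k-t^k}
\]
has degree $d$. By \eqref{eq:approx}, at $\zeta_{0,r}$ it acts as $z/(z^k-t^k)$ when $r\le|t|$, and as $t^kz+z^{1-k}$ when $r\ge|t|^{-1}$. Composing these expressions, we see that $f^2$ fixes the arc $X=[\zeta_{0,|t|^{k-1}},\zeta_{0,|t|}]$ pointwise, with tangent map $u\mapsto-u$ at interior type~II points.

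At the two ends use the coordinates $z=tu$ and $z=t^{k-1}/(\eta u)$, where $(-\eta)^k=-1$. In both, the tangent map of $f^2$ is $u\mapsto u/(u^k-1)$, and $u=0$ points into $X$. The other fixed directions are the roots of $u^k=2$, where the multiplier is $1-2k=0$. By Proposition~\ref{prop:FP}(b), $X$ is a hyperbolic component of $\Fix(f^2)$.
\end{example}

\subsection{Inserting a hyperbolic segment}

From now on $p=2e+1\ge5$. We need a tangent map of degree $2e$ with only one non-critical fixed point, and we need it to factor into maps of degrees $e$ and $2$. Define
\[
P(u)=\sum_{j=0}^{e-1}\binom ej\binom{e-1}j u^j,\qquad
G(u)=u-\frac{u(u-1)P'(u)}{e\,P(u)}.
\]

\begin{lemma}\label{lem:G}
The function $G$ has good reduction of degree $e$. It fixes $0$, $1$ and $\infty$, its polynomial part $\ell\in\cO[u]$ is affine with slope $1/e$, and $\tilde G'(1)=1/4$. The map $u\mapsto\tilde G(u)^2$ has $2e+1$ distinct fixed points, namely $0$, $1$, $\infty$, and $2e-2$ critical points of $\tilde G$. All are critical for this map except $1$.
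\end{lemma}

\begin{proof}
The coefficients $c_j$ of $P$ satisfy $(j+1)^2c_{j+1}=(e-j)(e-1-j)c_j$. This is the hypergeometric equation
\[
u(u-1)P''+\big((2-2e)u-1\big)P'+e(e-1)P=0.
\]
The leading coefficient $e$ and the values $P(0)=1$ and $P(1)=\binom{2e-1}{e}$ are units. Since $\deg P<p$, the equation shows that the roots of $\tilde P$ are simple. So $\tilde G$ has $e-1$ simple finite poles. It also has a simple pole at $\infty$, with leading term $u/e$. This proves good reduction, and clearly $G(0)=0$ and $G(1)=1$.

Multiplying the differential equation by $u(u-1)/(eP)$ turns it into
\[
u(u-1)G'(u)=e\big(G(u)^2-u\big).
\]
Differentiating at $1$ gives $G'(1)=e/(2e-1)$, which reduces to $1/4$. The identity also shows that every fixed point of $u\mapsto\tilde G(u)^2$ other than $0,1,\infty$ is critical for $\tilde G$. The fixed points $0$ and $\infty$ are critical because of the square, and $1$ has multiplier $1/2$. Hence all $2e+1$ fixed points are simple.
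\end{proof}

For $0<|\varepsilon|<1$, put
\[
g(u)=G(u)+\frac{\varepsilon^2}{u-1},\qquad H(u)=g(u)^2,\qquad X=[\zeta_{1,|\varepsilon|},\zeta_{0,1}].
\]
Substituting $u=1+\rho v$ with $|\varepsilon|\le|\rho|<1$ shows that $H$ fixes $X$ pointwise. Its tangent map is $\tilde G(u)^2$ at $\zeta_{0,1}$, is $v/2$ at interior type~II points, and is $v/2+2/v$ at $\zeta_{1,|\varepsilon|}$ (take $\rho=\varepsilon$). The finite fixed points $v=\pm2$ of the last map are critical. Thus $X$ is a hyperbolic component of $\Fix(H)$. It has $p$ exits inside the closed unit disk, and $|g|\le1$ on $X$ and on their disks. One of these exits is the direction of $0$ at $\zeta_{0,1}$. The other $2e$ are critical directions for $g$.

\begin{lemma}[Insertion Lemma]\label{lem:insert}
Let $n\ge2$ and $d<p$, and let $Q\in K(z)$ have degree $d-e$. For $j\in\ZZ/n\ZZ$, let $B_j=\{|z-b_j|\le r_j\}$ be disjoint closed disks such that $Q$ maps $B_j$ onto $B_{j+1}$, with degree $2$ if $j=0$ and degree $1$ otherwise. Assume that the reduction of $Q^n\colon B_0\to B_0$ is affinely conjugate to $\tilde\ell(u^2)$, and that for some $l\ne0$,
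\begin{equation}\label{eq:separated}
r_lr_{l+1}<r_{j+1}|b_j-b_l|\qquad\text{for all }j\ne l.
\end{equation}
Then there is $f\in K(z)$ of degree $d$ with the following properties.
\begin{enumerate}
\item[(a)] For $x\notin B_l$, we have $|f-Q|_x\le r_lr_{l+1}/|z-b_l|_x$.
\item[(b)] $\Fix(f^n)$ has a hyperbolic component. Also, $f$ has at least one critical point in $B_0$ and at least $2e$ in $B_l$.
\item[(c)] Suppose that $B_0\cup B_l$ contains only $2e+1$ critical points of $f$, and that $f^n$ fixes no type~II point $x\notin B_0\cup B_l$ with $\deg_f(x)>1$. Then $c(f^n)\ge d^n+n+a'$, where $a'$ is the number of attracting fixed points of $f^n$ outside $\bigcup B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose affine coordinates $u_j$ identifying $B_j$ with the closed unit disk, so that $Q$ reduces to $u^2$ on $B_0$, to $\tilde\ell(u)$ on $B_l$, and to $u$ on the other disks. To do this, first choose $u_0$ so that $Q^n$ reduces to $\tilde\ell(u^2)$, and then choose $u_1,\dots,u_{n-1}$ in turn. The last map then has the required form automatically.

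Let $\gamma=dz/du_{l+1}$, so that $|\gamma|=r_{l+1}$, and set
\[
f=Q+\gamma\cdot(g-\ell)\circ u_l.
\]
The function $g-\ell$ has $e$ poles, all in the closed unit disk, and it is bounded by $1/|u|$ outside that disk. As $Q$ has no pole in $B_l$, we get $\deg f=d$ and property (a).

In our coordinates, $f$ differs from $u^2$ on $B_0$, from $g$ on $B_l$, and from $u$ on the other disks, by analytic functions. By (a) and \eqref{eq:separated}, these functions are bounded by a constant $\theta<1$ independent of $\varepsilon$. Choose $\theta<|\varepsilon|<1$, and regard $X$ as a subset of $B_l$. Following the cycle of disks gives $|f^n-H|_x\le\theta$ at each $x\in B_l$ with $|g|_x\le1$. By \eqref{eq:approx}, $f^n$ fixes $X$ with the same tangent maps as $H$. So $X$ is a hyperbolic component of $\Fix(f^n)$.

The function $f^n$ has no pole in the $p$ exit disks of $X$ inside $B_l$. By Lemma~\ref{lem:attract}, each contains an attracting fixed point of $f^n$ and no other fixed point. The orbits of these points visit each $B_j$ once per period, giving $np$ attracting fixed points of $f^n$ in $\bigcup B_j$.

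By \eqref{eq:approx} again, $2e$ of these exits are critical directions for $f$. So is the disk $\{|u_0|<1\}\subset B_0$, which $f^l$ maps into the remaining exit disk. Each of these $2e+1$ disks contains a critical point, by Lemma~\ref{lem:tame}(b), and contains no type~II fixed point of $f^n$. This proves (b).

For (c), consider a repelling type~II fixed point of $f^n$. Its orbit contains a point $x$ with $\deg_f(x)>1$. This point lies in $B_0\cup B_l$ by assumption, and in the connected hull of the critical points by Lemma~\ref{lem:tame}(b). That part of the hull is covered by $X$, the boundary point of $B_0$, and the $2e+1$ disks above. Hence $x$ lies in the orbit of $X$. By Proposition~\ref{prop:dichotomy}, the sum in \eqref{eq:count2} for $f^n$ is $n(p-1)$. Therefore
\[
c(f^n)\ge d^n+(np+a')-n(p-1)=d^n+n+a'.\qedhere
\]
\end{proof}

For any $\kappa\in\tilde K^\times$, the polynomial $\tilde\ell(u^2)$ is affinely conjugate to $\kappa u^2+\sigma$ for some $\sigma\in\tilde K$. In the families below, it is therefore enough to be able to prescribe the constant term of the return map.

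\subsection{Two families}

\begin{proposition}\label{prop:family1}
If $d<p\le2d-5$ and $n\ge2$, there is $f$ of degree $d$ such that $\Fix(f^n)$ has a hyperbolic component and $c(f^n)\ge d^n+n+1$.
\end{proposition}

\begin{proof}
Here $d_0=d-e\ge3$. Choose units $\alpha_1,\dots,\alpha_{d_0-3}$ whose reductions are distinct and different from $1$. For $0<|t|<1$ and $w\in1+\mm$, put
\[
R(z)=z(z-1)^2\prod_i(1-z/\alpha_i),\qquad Q(z)=t^{n-1}w+R(z)/t,\qquad b_j=Q^j(1).
\]
By induction, $b_j=t^{n-j}(w+t\,h_j(w))$ with $h_j\in\cO[w]$ for $1\le j\le n$. So for any $\sigma\in\cO$, Hensel's lemma provides $w$ with $b_n=1+t^n\sigma$.

On $\{|z|<1\}$ the map $Q$ multiplies distances by $|t|^{-1}$. The disks with centers $b_0,\dots,b_{n-1}$ and radii $r_0=|t|^n$ and $r_j=|t|^{2n-j}$ for $0<j<n$ are therefore disjoint, and form a cycle with the required degrees. In the coordinate $z=1+t^nu$, the return map reduces to $\kappa u^2+\tilde\sigma$, where $\kappa=\prod(1-1/\tilde\alpha_i)$. Condition \eqref{eq:separated} holds with $l=1$, because $r_1$ is the smallest radius and $r_2\le|t|^n<|b_j-b_1|$. Choose $\sigma$ suitably, and let $f$ be given by the Insertion Lemma.

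We check the hypotheses of part (c). Let $\Delta$ be the union of the residue disks of the roots of $R$. Outside $\Delta$ we have $|f|_x=|t|^{-1}\max(1,|z|_x)^{d_0}$. So $\infty$ is attracting, and all other periodic points lie in $\Delta$. The tangent map of $f$ at the Gauss point is $\tilde R$. By Lemma~\ref{lem:tame}(b), there are at least $2d_0-3$ critical points outside $\Delta$. Together with the $2e+1$ in $B_0\cup B_1$, these account for all $2d-2$.

Let $A_j$ be the open arc from the boundary of $B_j$ to $\infty$. A periodic type~II point $x\notin B_0\cup B_1$ with $\deg_f(x)>1$ lies in $\Delta$ and in the hull of the critical points, hence in $A_0\cup A_1$. The polynomial $Q$ maps $A_j$ onto $A_{j+1}$. On $A_j$ we have $|f-Q|<r_{j+1}$, so $f$ and $Q$ act there in the same way. But $Q^n$ has degree at least $2$ on each disk containing $B_j$. It therefore at least doubles the hyperbolic distance from the boundary of $B_j$ along $A_j$, and fixes no point of $A_j$. Part (c) now applies with $a'\ge1$.
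\end{proof}

In the borderline case, $Q$ must be quadratic. We use a map with a rotation domain, of the kind analyzed over Puiseux series by Kiwi \cite{KiwiQuadratic}.

\begin{proposition}\label{prop:family2}
If $d<p=2d-3$ and $n\ge3$, there is $f$ of degree $d$ such that $\Fix(f^n)$ has a hyperbolic component and $c(f^n)\ge d^n+n$.
\end{proposition}

\begin{proof}
Here $d-e=2$. Write $n=k+i$, where $i=1$ if $p\nmid n-1$ and $i=2$ otherwise. Then $i<k$ and $p\nmid k$. Let $\xi\in\tilde K$ be a primitive $k$-th root of unity. For $0<|t|<1$ and a lift $\omega$ of $\xi$, put
\[
Q(z)=\frac1t+\omega\,\frac{(z-1)^2}{z},\qquad b_j=Q^j(1),\qquad w_j=tb_j.
\]
Then $w_1=1$ and $w_{j+1}=1+\omega w_j-2\omega t+\omega t^2/w_j$.

\emph{Choice of $\omega$.} For $1\le j\le k$, the function $w_j$ is an integral power series on the residue disk of $\xi$, with reduction $1+\omega+\dots+\omega^{j-1}$. It is a unit for $j<k$. For $j=k$ the reduction has a simple zero at $\xi$, so $\omega\mapsto w_k$ is an analytic isomorphism onto $\mm$. We may therefore set $w_k=t^2v$ and use the unit $v$ as our parameter.

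As a function of $v$, the reduction of $w_{k+1}$ is $1+\xi/v$. Where this is nonzero, the reduction of $w_{k+2}$ is $1+\xi+\xi^2/v$. So $\tilde w_n$ has a simple zero $v_0\ne0$. For $i=1$ it is $v_0=-\xi$. For $i=2$ it is $v_0=-\xi^2/(1+\xi)$, and there $\tilde w_{k+1}=-1/\xi$. It follows that $w_n$ takes every value in $\mm$ on the residue disk of $v_0$. For any $\sigma\in\cO$, we can thus arrange that
\[
b_n=1+t^2\sigma,\qquad |b_k|=|t|,\qquad |b_j|=|t|^{-1}\quad(0<j<n,\ j\ne k).
\]

\emph{The cycle of disks.} We have $Q(z)-Q(z')=\omega(z-z')(1-1/(zz'))$. So $Q$ preserves distances on $\{|z|>1\}$, is injective on $\{|z|<1\}$, and multiplies distances by $|t|^{-2}$ on $\{|z-b_k|<|t|\}$. The disks with centers $b_0,\dots,b_{n-1}$ and radii
\[
r_0=r_{k+1}=|t|^2,\qquad r_1=\dots=r_k=|t|^4
\]
form a cycle with the required degrees. The disk $B_0$ meets none of the others, so they are pairwise disjoint. In the coordinate $z=1+t^2u$, the return map reduces to $-\xi^nv_0^{-2}u^2+\tilde\sigma$. Condition \eqref{eq:separated} holds with $l=k$, since $|b_j-b_k|\ge1$. Choose $\sigma$ suitably, and let $f$ be given by the Insertion Lemma. Then $|f-Q|\le|t|^6$ on $\{|z|\ge1\}$, and $|f-Q|<|t|^2$ outside $B_k$.

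\emph{The hypotheses of part (c).} At the Gauss point, $f$ and $Q$ have the same tangent map, with critical directions $\pm1$. So $f$ has a critical point in the residue disk of $-1$. Together with the $2e+1$ in $B_0\cup B_k$, this accounts for all $2d-2$. A type~II point $x\notin B_0\cup B_k$ in the hull of the critical points is therefore of one of three kinds.
\begin{itemize}
\item $x=\zeta_{b_k,\rho}$ with $|t|^4<\rho<1$. Here $\diam Q(x)=\min(\rho|t|^{-2},\rho^{-1})>|t|^2$. By \eqref{eq:approx}, $f(x)=Q(x)$ and $\deg_f(x)=\deg_Q(x)=1$.
\item $x=\zeta_{1,r}$ with $|t|^2<r<1$. Here $f^j(x)=\zeta_{b_j,r^2}$ for $1\le j\le k$. By the previous case, $f^{k+1}(x)$ has diameter $\min(r^2|t|^{-2},r^{-2})>r$. If $i=2$, this point lies in $\{|z|>1\}$, and one more application of $f$ preserves its diameter. Hence $f^n(x)\ne x$.
\item $x$ is the Gauss point or lies in the residue disk of $-1$. Here $|f^j-b_j|_x=1$ for $1\le j\le k$, so $|f^k|_x=1$. It follows that $|f^{k+1}-b_1|_x\le1$, and then that $|f^n-b_i|_x\le1$. As $i<k$, we get $|f^n|_x=|t|^{-1}$. Hence $f^n(x)\ne x$.
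\end{itemize}
Part (c) of the Insertion Lemma applies and gives the result.
\end{proof}

\begin{proof}[Proof of Theorems~A and~B]
The dichotomy in Theorem~A is Proposition~\ref{prop:dichotomy}. A prime with $d<p\le2d-3$ is either $2d-3$ or at most $2d-5$. So the second case of Theorem~A occurs for every $n\ge2$ in this range, by Example~\ref{ex:two} and Propositions~\ref{prop:family1} and~\ref{prop:family2}.

By \eqref{eq:count1}, we have $c(f^n)\le d^n+1$ in the first case of Theorem~A, and $c(f^n)\le d^n+n+1$ in the second. Together with Proposition~\ref{prop:borderline}, this gives the upper bounds in Theorem~B. They are attained by the maps of Proposition~\ref{prop:family1}, Proposition~\ref{prop:family2} and Example~\ref{ex:cantor}, respectively.
\end{proof}

\begin{thebibliography}{BIJL14}

\bibitem[BR10]{BR}
M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

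\bibitem[BIJL14]{BIJL}
R.~Benedetto, P.~Ingram, R.~Jones and A.~Levy, \emph{Attracting cycles in $p$-adic dynamics and height bounds for postcritically finite maps}, Duke Math. J. \textbf{163} (2014).

\bibitem[Fab13]{Faber}
X.~Faber, \emph{Topology and geometry of the Berkovich ramification locus for rational functions,~I}, Manuscripta Math. \textbf{142} (2013).

\bibitem[FP26a]{FP1}
X.~Faber and N.~Patra, \emph{Structure of the components of the fixed locus of a self-map of the Berkovich line}, arXiv:2603.27047.

\bibitem[FP26b]{FP2}
X.~Faber and N.~Patra, \emph{Compressive domains and a bound for the number of components of the fixed locus of a self-map of the Berkovich line}, arXiv:2608.14545.

\bibitem[Kiw14]{KiwiQuadratic}
J.~Kiwi, \emph{Puiseux series dynamics of quadratic rational maps}, Israel J. Math. \textbf{201} (2014).

\bibitem[Kiw15]{KiwiRescaling}
J.~Kiwi, \emph{Rescaling limits of complex rational maps}, Duke Math. J. \textbf{164} (2015).

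\bibitem[Mil06]{Milnor}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Ann. of Math. Stud. 160, Princeton Univ. Press, 2006.

\bibitem[Pat25]{Patra}
N.~Patra, \emph{Connected components of Berkovich fixed locus: potential good reduction}, arXiv:2508.07156.

\bibitem[Rum17]{Rumely}
R.~Rumely, \emph{A new equivariant in nonarchimedean dynamics}, Algebra Number Theory \textbf{11} (2017).

\end{thebibliography}

\end{document}
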